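\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bes}[1]{B_p^{#1}(E)_+}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[A Nehari formula for Hankel matrices]{A Nehari formula for Hankel
matrices in vector valued Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Salle showed that for $1\le p<\infty$ the norm of a Hankel matrix in
Pisier's space $S^p[E]$ agrees with a Besov norm of its symbol $\varphi$ up
to a factor of order $\sqrt p$. We determine this norm up to universal
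constants: if $E\subset B(H)$, it is equivalent to the $\ell^p$ norm of the
sequence of distances in $L^p(\T;B(H))$ from $\bar z^n\varphi$ to the
functions with negative spectrum. We also extend the Besov characterization
to $0<p<1$. For generalized Hankel matrices and every $0<p\le\infty$, we find
the exact range of weights in which it holds for all operator spaces, and
the exact order of the upper constant.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the size of a Hankel matrix in the
vector-valued Schatten class $S^p[E]$ of Pisier \cite{Pisier}. Let
$E\subset B(H)$ be an operator space. For a formal series
$\varphi=\sum_{k\ge0}\widehat\varphi(k)z^k$ with coefficients in $E$, put
$\Gamma_\varphi=(\widehat\varphi(j+k))_{j,k\ge0}$. De la Salle \cite{dlS}
proved that for $1\le p<\infty$
\[
C^{-1}\|\varphi\|_{\Bes{1/p}}\le\|\Gamma_\varphi\|_{S^p[E]}
\le C\sqrt p\,\|\varphi\|_{\Bes{1/p}},
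\]
and that the order of both bounds is attained. The Besov norm therefore
leaves $\|\Gamma_\varphi\|_{S^p[E]}$ undetermined within a factor
$\sqrt p$. Our first result closes this gap. Set
\begin{gather*}
d_{p,n}(\varphi)=\inf\big\{\|\psi\|_{L^p(\T;B(H))}:\
\widehat\psi(k)=\widehat\varphi(k)\text{ for all }k\ge n\big\},\\
\cN_p(\varphi)=\Big(\sum_{n\ge0}d_{p,n}(\varphi)^p\Big)^{1/p}.
\end{gather*}

\begin{thm}\label{thm:nehari}
There is a universal constant $c>0$ such that for all $1\le p<\infty$, all
operator spaces $E\subset B(H)$ and all $\varphi$,
\begin{equation}\label{eq:nehari}
c\,\cN_p(\varphi)\le\|\Gamma_\varphi\|_{S^p[E]}\le25\,\cN_p(\varphi).
\end{equation}
For $p\ge2$ the left-hand inequality holds with $16^{-1/p}$ in place of $c$.
\end{thm}

This formula connects two identities. For $p=2$ and $E=H=\C$, the number
$\cN_2(\varphi)$ is the Hilbert--Schmidt norm of $\Gamma_\varphi$. For
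$p=\infty$ (and weak-$*$ measurable $\psi$) it reduces to
$d_{\infty,0}(\varphi)$, which is the operator norm by the theorem of Nehari
and Page \cite{Nehari,Page}. Unlike the Besov norm, $\cN_p$ sees the operator
space structure of $E$. This is unavoidable: we show in part \ref{part:opt}
that two operator space structures on the same Banach space can give norms
whose ratio is at least $\sqrt p/4$.

From Theorem \ref{thm:nehari} we deduce a version with a single symbol.

\begin{thm}\label{thm:symbol}
For $2\le p<\infty$, with universal constants,
\[
\|\Gamma_\varphi\|_{S^p[E]}\approx\inf_\psi\Big\{\|\psi\|_p+
\Big(\iint_{\T^2}\frac{\|\psi(z)-\psi(z')\|^p}{|z-z'|^2}\,dz\,dz'\Big)^{1/p}
\Big\},
\]
where $\psi$ runs over the functions in $L^p(\T;B(H))$ with
$\widehat\psi(k)=\widehat\varphi(k)$ for $k\ge0$.
\end{thm}

The most general theorem of \cite{dlS} concerns the matrices
\[
\Gamma_\varphi^{\alpha,\beta}
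=\big((1+j)^\alpha(1+k)^\beta\widehat\varphi(j+k)\big)_{j,k\ge0}.
\]
It covers $p\ge1$ and $\alpha,\beta>-\frac1{2p}$, with an upper constant of
order $(\min(\alpha,\beta)+\frac1{2p})^{-\frac12-\frac1{2p}}$. The case $p<1$
is left open there, including the choice of a definition of $S^p[E]$. We use
Pisier's factorization formula, which makes sense for every $p>0$
(Definition \ref{def:Sp}). The next theorem treats all $p$, lowers the
exponent $\frac12+\frac1{2p}$ to $\frac12$, and shows that neither this
exponent nor the range of weights can be improved.

\begin{thm}\label{thm:besov}
Let $0<p\le\infty$, $\alpha,\beta\in\R$ and
$M\ge\max(1,|\alpha|,|\beta|,1/p)$. Put
\[
s=\frac1p+\alpha+\beta,\qquad
\kappa=\min(\alpha,\beta)+\frac1{2\max(1,p)}.
\]
\begin{enumerate}[(i)]
\item If $\kappa>0$, then for every operator space $E$ and every $\varphi$,
\begin{equation}\label{eq:besov}
c\,\|\varphi\|_{\Bes s}\le\|\Gamma_\varphi^{\alpha,\beta}\|_{S^p[E]}
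\le\frac{C_M}{\sqrt\kappa}\,\|\varphi\|_{\Bes s}.
\end{equation}
Here $c>0$ depends only on $M$ if $p\ge1$, and only on $p,\alpha,\beta$ if
$p<1$.
\item If $\kappa>0$, there are $E$ and a polynomial $\varphi\ne0$ with
$\|\Gamma_\varphi^{\alpha,\beta}\|_{S^p[E]}\ge
c_M\kappa^{-1/2}\|\varphi\|_{\Bes s}$.
\item If $\kappa\le0$, there are $E$ and $\varphi\in\Bes s$ with
$\Gamma_\varphi^{\alpha,\beta}\notin S^p[E]$.
\end{enumerate}
\end{thm}

For $p<1$ the choice of definition hardly matters. We prove \eqref{eq:besov}
for every quasi-norm lying between the two extreme terms of
\eqref{eq:sandwich} below, and these involve only the norm of $E$.

For scalar symbols the Besov characterization is due to Peller
\cite{Peller80,Peller83}, with another proof for $p<1$ by Semmes
\cite{Semmes}. The case $E=S^p$ is in \cite{Peller82}. The scalar theorem
holds for $\min(\alpha,\beta)>\max(-1/2,-1/p)$, see
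\cite{PellerBook,PellerSurvey}. Thus by (iii) the range for general operator
spaces is strictly smaller when $p>1$. More recent work treats several
variables \cite{BP}, and paraproducts and commutators with non-commutative
symbols \cite{WZ}. For fixed $p\geq 1$, the equivalence of $\cN_p$ with the
Besov norm is a variant of the classical description of Besov spaces by
polynomial approximation. The content of Theorems \ref{thm:nehari} and
\ref{thm:symbol} is their uniformity in $p$, which to our knowledge was not
known for $E=\C$ either. The closest scalar result we know is that of Janson,
Upmeier and Wallst\'en \cite{JUW}, who express the Schatten norm exactly by
a double integral of the above type for $p=2,4,6$.

Several ideas are borrowed. The upper bounds use a splitting of paraproduct
type when $p\ge1$, and Peller's decomposition into rank one matrices when
$p<1$. To get \eqref{eq:nehari} we split along the powers of
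$\lceil2^p\rceil$ instead of the powers of $2$. The lower bound in
\eqref{eq:nehari} starts, like the usual proof of Nehari's theorem, from
duality and factorization in $H^1$. We then average over the ways of sharing
$z^n$ between the two factors. The estimate this requires (Lemma
\ref{lem:shift}) is related to the nearly weakly orthonormal sequences of
Rochberg and Semmes \cite{RS}. For $p<1$, testing on wave packets and
absorbing an off-diagonal error is a known scheme \cite{Semmes,Luecking}.
Lemma \ref{lem:diag} makes it work in any Banach space, and does not need
the off-diagonal part to be small.

The first section defines $S^p[E]$ for all $p>0$ and estimates the diagonal
of a matrix. The second collects the estimates on the circle. The three
theorems are proved in the third.

\subsection*{Notation}
We write $\N=\{0,1,\dots\}$, $dz$ for the Haar probability on $\T$, and $p'$
for the conjugate exponent. Vector valued $L^p$ spaces are Bochner spaces,
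$\|\cdot\|_p$ denotes an $L^p$, $\ell^p$ or Schatten (quasi-)norm, and norms
may be infinite. On $\ell^2=\ell^2(\N)$, with basis $(e_j)$, we let
$\Lambda e_j=(1+j)e_j$, and $P_N$ is the projection onto the coordinates
$j<N$. We identify $\xi\in\ell^2(H)$ with
$\xi(z)=\sum\xi_kz^k\in H^2(H)$. The letters $c,C$ denote positive constants
that may change from line to line, and $A\approx B$ means $cA\le B\le CA$.

\section{Background on vector valued Schatten classes}

\subsection{Domination}
Let $x=(x_{jk})_{j,k\ge0}$ have entries in $E\subset B(H)$. For finitely
supported $\xi,\eta\in\ell^2(H)$ put
$\langle x\xi,\eta\rangle=\sum_{j,k}\langle x_{jk}\xi_k,\eta_j\rangle$. An
operator $A$ on $\ell^2$ acts on $\ell^2(H)$ as $A\otimes1$.

\begin{dfn}\label{def:Sp}
A pair $(A,B)$ of bounded positive operators on $\ell^2$ \emph{dominates}
$x$ if
\begin{equation}\label{eq:dom}
|\langle x\xi,\eta\rangle|^2\le
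\langle A\eta,\eta\rangle\langle B\xi,\xi\rangle
\end{equation}
for all such $\xi,\eta$. For $0<p\le\infty$, $\|x\|_{S^p[E]}$ is the infimum
of $\|A\|_p^{1/2}\|B\|_p^{1/2}$ over the dominating pairs, and $S^p[E]$ is
the space of matrices for which it is finite.
\end{dfn}

Condition \eqref{eq:dom} says that $x=A^{1/2}yB^{1/2}$ for a contraction $y$
on $\ell^2(H)$. It therefore extends to all
$\xi,\eta\in\ell^2(H\otimes H')$, for any Hilbert space $H'$. If $x$ is an
$N\times N$ matrix, we can replace $A,B$ by $P_N(A+\varepsilon)P_N$ and
$P_N(B+\varepsilon)P_N$ and take $y\in M_N(E)$. For $1\le p<\infty$ our
definition then becomes Pisier's formula
$\|x\|=\inf_{x=ayb}\|a\|_{2p}\|y\|_{M_N(E)}\|b\|_{2p}$
\cite[Theorem 1.5]{Pisier}. Finite matrices are dense, because
$(1-P_N)A(1-P_N)\to0$ in $S^p$ for $A\in S^p$, so we recover Pisier's space.
For $p=\infty$ we get the operator norm on $\ell^2(H)$, as in \cite{dlS}.

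We shall use two properties.
\begin{enumerate}[(a)]
\item If $(A_i,B_i)$ dominates $x_i$, then $(\sum A_i,\sum B_i)$ dominates
the finite sum $\sum x_i$, by Cauchy--Schwarz. Normalizing so that
$\|A_i\|_p=\|B_i\|_p$ shows that $\|\cdot\|_{S^p[E]}^{\min(1,p)}$ is
subadditive.
\item The quasi-norm is lower semicontinuous for entrywise convergence. To
see this, take weak operator limits of normalized dominating pairs. In
particular $S^p[E]$ is complete.
\end{enumerate}

\subsection{Approximation numbers}
A matrix $x$ with entries in a Banach space defines a bilinear map
$x(u,v)=\sum u_jv_kx_{jk}$. If this map is bounded on $\ell^2\times\ell^2$,
let $\sigma_n(x)$, $n\ge0$, be the infimum of its norms on $V\times W$, over
closed subspaces $V,W$ of codimension at most $n$. Otherwise put
$\sigma_n(x)=\infty$. Taking inverse images of subspaces gives
\begin{equation}\label{eq:ideal}
\sigma_n\big(x(U\cdot,U'\cdot)\big)\le\|U\|\,\|U'\|\,\sigma_n(x).
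\end{equation}
If $(A,B)$ dominates $x$, testing on elementary tensors gives
\begin{equation}\label{eq:weakdom}
\|x(u,v)\|^2\le\langle A\bar u,\bar u\rangle\langle Bv,v\rangle .
\end{equation}
Hence $\sigma_n(x)^2\le s_n(A)s_n(B)$, where $s_0\ge s_1\ge\dots$ are the
singular values.

For $p\le1$ let $\nu_p(x)$ be the infimum of
$(\sum\|t_i\|^p\|a_i\|^p)^{1/p}$ over the entrywise convergent expansions
$x=\sum t_i\otimes a_i$, where $a_i\in E$ and the $t_i$ are scalar matrices
of rank at most one. The matrix $t\otimes a$ is dominated by
$(\|a\|\,|t^*|,\|a\|\,|t|)$. With (a), (b) and Cauchy--Schwarz we obtain
\begin{equation}\label{eq:sandwich}
\Big(\sum_{n\ge0}\sigma_n(x)^p\Big)^{1/p}\le\|x\|_{S^p[E]}\le\nu_p(x)
\qquad(0<p\le1).
\end{equation}

The projection onto the diagonal is unbounded on $S^p$ when $p<1$. The
following inequality will replace it.

\begin{lemma}\label{lem:diag}
Let $0<p\le1$ and $0<\delta<1$. For every matrix $y$ with entries in a Banach
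space,
\[
\sum_i\|y_{ii}\|^p\le2\delta^p\sum_{i,j}\|y_{ij}\|^p
+34\,\delta^{-2-p}\sum_{n\ge0}\sigma_n(y)^p.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ideal} we may assume that $y$ is finite. Put
$r_i=\sum_j(\|y_{ij}\|+\|y_{ji}\|)$ and
$\mathcal G=\{i:\|y_{ii}\|>\delta r_i\}$. The indices outside $\mathcal G$
contribute at most $\delta^p\sum r_i^p\le2\delta^p\sum\|y_{ij}\|^p$.

Fix $n\ge0$ and $t>\sigma_n(y)$, and let
$J=\{i\in\mathcal G:\|y_{ii}\|\ge2t/\delta\}$. Consider
$\widetilde y=(y_{ij}/\sqrt{r_ir_j})_{i,j\in J}$. By Cauchy--Schwarz,
\[
\|\widetilde y(u,v)\|^2\le
\sum_{i,j\in J}\frac{\|y_{ij}\|}{r_i}|u_i|^2\,
\sum_{i,j\in J}\frac{\|y_{ij}\|}{r_j}|v_j|^2\le\|u\|^2\|v\|^2.
\]
Since $r_i\ge2t/\delta$ on $J$, \eqref{eq:ideal} gives
$\sigma_n(\widetilde y)<\delta/2$. So there are orthogonal projections $P,Q$
on $\ell^2(J)$, of rank at most $n$, such that $\widetilde y$ has norm at
most $\delta/2$ on $\ker P\times\ker Q$. For $i\in J$ it follows that
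\[
\delta\le\|\widetilde y(e_i,e_i)\|\le\delta/2+\|Pe_i\|+\|Qe_i\|.
\]
Therefore $|J|\delta^2/4\le2(\tr P+\tr Q)\le4n$, and $|J|\le Kn$ with
$K=\lceil16/\delta^2\rceil\le17/\delta^2$.

Let $b_0\ge b_1\ge\dots$ be the numbers $\|y_{ii}\|$, $i\in\mathcal G$,
followed by zeros. We have shown that $b_{Kn}\le2\sigma_n(y)/\delta$ for all
$n$. Hence $\sum b_k^p\le K(2/\delta)^p\sum\sigma_n(y)^p$.
\end{proof}

\section{Besov spaces and estimates on the circle}

\subsection{Besov spaces and wave packets}
Fix a smooth function $w\ge0$ supported in $[1/2,2]$, with
$\sum_{n\in\Z}w(2^{-n}x)=1$ for $x>0$. For $n\geq 0$ put
\[
\varphi_n(z)=\sum_{k\ge0}w\Big(\frac{k+1}{2^n}\Big)\widehat\varphi(k)z^k,
\qquad
\|\varphi\|_{\Bes s}=\big\|(2^{ns}\|\varphi_n\|_p)_{n\ge0}\big\|_p ,
\]
and let $\varphi_n=0$ for $n<0$. Then $\varphi=\sum\varphi_n$, and
$\Bes s$ is the usual Besov space. For $p\ge1$ this norm is equivalent to
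that of \cite{dlS}, with constants depending only on a bound for $|s|$,
because both dyadic partitions of unity have kernels bounded in $L^1$.

We recall two standard estimates, for $1/M\le p\le1$. Let $\theta$ be smooth
and supported in $[0,4]$, let $N\ge1$ be an integer, $t\in\R$, and
$\Theta(z)=\sum_{k\in\Z}\theta((k+t)/N)z^k$. Summation by parts gives
$|\Theta(z)|\le C_rN(1+N|1-z|)^{-r}$ for every $r$. Taking
$r=\lceil2M\rceil$, we get
\begin{equation}\label{eq:kernel}
\|\Theta\|_p^p\le CN^{p-1},\qquad
\sup_{z\in\T}\sum_{\zeta^{8N}=1}|\Theta(\zeta z)|^p\le CN^p,
\end{equation}
where $C$ depends only on $M$ and on bounds for
$\theta,\dots,\theta^{(r)}$. Next, let $F$ be a vector valued trigonometric
polynomial of degree at most $N$. From $\|F\|_\infty\le(2N+1)\|F\|_1$ and
$\|F\|_1\le\|F\|_\infty^{1-p}\|F\|_p^p$ we get
\begin{equation}\label{eq:nikolskii}
\|F\|_1^p\le(2N+1)^{1-p}\|F\|_p^p.
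\end{equation}

Fix a smooth function $0\le\chi\le1$, supported in $(1/16,4)$ and equal to
$1$ on $[1/8,2]$. Let $\mathcal I$ be the set of pairs $I=(n,\zeta)$ with
$n\in\N$ and $\zeta^{2^{n+3}}=1$. Define
\[
u_I^\alpha=2^{n(\alpha-1/2)}\sum_{j\ge0}(1+j)^{-\alpha}
\chi\Big(\frac{j+1/2}{2^n}\Big)\zeta^je_j,\qquad
y_{IJ}=\Gamma_\varphi^{\alpha,\beta}(u_I^\alpha,u_J^\beta).
\]

\begin{lemma}\label{lem:packets}
Let $p,\alpha,\beta,s,M$ be as in Theorem \ref{thm:besov}.
\begin{enumerate}[(i)]
\item The operator $U_\alpha:\ell^2(\mathcal I)\to\ell^2$,
$e_I\mapsto u_I^\alpha$, has norm at most $C_M$.
\item $\|\varphi\|_{\Bes s}\le C_M\|(\|y_{II}\|)_I\|_p$.
\item If $p\le1$ and $\alpha,\beta>-1/2$, then
$\sum_{I,J}\|y_{IJ}\|^p\le C_{p,\alpha,\beta}\|\varphi\|_{\Bes s}^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $a\in\ell^2$, Parseval's identity on the group of $2^{n+3}$-th roots
of unity gives
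\[
\sum_\zeta|\langle a,u_{(n,\zeta)}^\alpha\rangle|^2
=8\sum_j|a_j|^2\Big(\frac{2^n}{1+j}\Big)^{2\alpha}
\chi\Big(\frac{j+1/2}{2^n}\Big)^2.
\]
Only terms with $1/16<(1+j)/2^n<5$ occur. So the sum over $n$ is at most
$C_M\|a\|^2$.

(ii) With $t_j=(j+1/2)/2^n$, put
\[
\mu_n(x)=2^{-n}\sum_{j\ge0}\chi(t_j)\chi(x-t_j),\qquad
\Phi_n(z)=\sum_{k\ge0}\mu_n\Big(\frac{k+1}{2^n}\Big)\widehat\varphi(k)z^k.
\]
Then $y_{II}=2^{n(\alpha+\beta)}\Phi_n(\zeta)$ for $I=(n,\zeta)$. Each
derivative of $\mu_n$ is bounded uniformly in $n$. For $n\ge1$, at least
$2^n/4$ of the $t_j$ lie in $[1/8,3/8]$, so $\mu_n\ge1/4$ on $[1/2,2]$. Put
$\theta_n=w/\mu_n$ (extended by zero) for $n\ge1$. Put $\theta_0=w$, and note
that $\mu_0(1)=1$. The kernels
$\Theta_n(z)=\sum_k\theta_n((k+1)/2^n)z^k$ satisfy \eqref{eq:kernel} with
$N=2^n$, uniformly in $n$. Both $\Phi_n$ and $\Theta_n$ have spectrum in
$[0,2^{n+3})$, so
\[
\varphi_n(z)=2^{-n-3}\sum_{\zeta^{2^{n+3}}=1}
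\Phi_n(\zeta)\Theta_n(z\bar\zeta).
\]
It follows that
$\|\varphi_n\|_p\le C_M2^{-n/p}\|(\|\Phi_n(\zeta)\|)_\zeta\|_p$. For $p\le1$
use the $p$-triangle inequality and \eqref{eq:kernel}. For $p\ge1$ use
H\"older's inequality and both bounds of \eqref{eq:kernel} with exponent $1$.
Multiplying by $2^{ns}$ and taking the $\ell^p$ norm proves (ii).

(iii) By symmetry it suffices to sum over $I=(n,\zeta)$, $J=(m,\omega)$ with
$m\le n$. Let $G_n(z)=\sum_j\chi((j+1/2)/2^n)z^j$ and
$\psi_n=\sum_{|l-n|\le4}\varphi_l$. Only entries with
$2^{n-4}<j+k+1<2^{n+3}$ contribute to $y_{IJ}$, whence
\[
y_{IJ}=2^{n(\alpha-1/2)+m(\beta-1/2)}
\int_\T\psi_n(z)G_n(\zeta\bar z)G_m(\omega\bar z)\,dz.
\]
The integrand has degree at most $2^{n+5}$. By \eqref{eq:nikolskii} and
\eqref{eq:kernel},
\begin{align*}
\sum_{\zeta,\omega}\|y_{IJ}\|^p
&\le C\,2^{np(\alpha-1/2)+mp(\beta-1/2)}\,2^{n(1-p)}\,2^{np}\,2^{mp}
\|\psi_n\|_p^p\\
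&=C\,2^{-(n-m)p(\beta+1/2)}\,2^{nsp}\|\psi_n\|_p^p.
\end{align*}
Since $\beta>-1/2$, we can sum over $m\le n$ and then over $n$.
\end{proof}

\subsection{Sums of Toeplitz matrices}
For $v\in L^1(\T)$ let $T_v=(\widehat v(j-k))_{j,k\ge0}$. Thus
$\langle T_v\xi,\xi\rangle=\int v(z)\|\xi(z)\|^2dz$ for finitely supported
$\xi\in\ell^2(H)$. Given an integer $\lambda\ge2$, we write
\[
N_{-1}=0,\qquad N_m=\lambda^m,\qquad
\Delta_m=P_{N_m}-P_{N_{m-1}}\quad(m\ge0).
\]
For $1\le p\le\infty$ and $\tau>0$ we set
\[
K(\tau)=(1-\lambda^{-\tau})^{-1/p'}\max(1,1/\tau)^{1/p},\qquad
K'=\max(1,\log\lambda)^{1/p}.
\]
The function $K$ is non-increasing.

\begin{lemma}\label{lem:toeplitz}
Let $1\le p\le\infty$, $\gamma>-\frac1{2p}$ and $\tau=2\gamma+1/p$. Let
$Q_m\le P_{N_m}$ be diagonal projections. For every finite sequence $(v_m)$
in $L^p(\T)$,
\[
\Big\|\sum_mN_m^{-\tau}\Lambda^\gamma Q_mT_{v_m}Q_m\Lambda^\gamma\Big\|_p
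\le K(\tau)\,\big\|(\|v_m\|_p)_m\big\|_p.
\]
If $Q_m=\Delta_m$ for all $m$, then $K(\tau)$ can be replaced by $K'$.
\end{lemma}
\begin{proof}
For $0\le\operatorname{Re}\zeta\le1$ consider the finite matrix
\[
F_\zeta(v)=\sum_mN_m^{-\tau}\Lambda^{(\tau-\zeta)/2}Q_mT_{v_m}Q_m
\Lambda^{(\tau-\zeta)/2}.
\]
We have to estimate $F_{1/p}$. Changing $\operatorname{Im}\zeta$ only
multiplies $F_\zeta(v)$ on both sides by unitaries.

By Cauchy--Schwarz,
\[
\|F_0(v)\|_\infty\le
\Big\|\sum_mN_m^{-\tau}\Lambda^\tau Q_m\Big\|_\infty\sup_m\|v_m\|_\infty.
\]
The $j$-th entry of this diagonal matrix is at most
$\sum_{N_m\ge1+j}((1+j)/N_m)^\tau\le(1-\lambda^{-\tau})^{-1}$. It is at most
$1$ if $Q_m=\Delta_m$.

Since $T_v$ is the integral against $v$ of the rank one matrices
$(\bar z^jz^k)_{j,k}$,
\[
\|F_1(v)\|_1\le\sum_mN_m^{-\tau}\tr(\Lambda^{\tau-1}Q_m)\|v_m\|_1.
\]
The coefficient of $\|v_m\|_1$ is at most
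$N_m^{-\tau}\sum_{j=1}^{N_m}j^{\tau-1}\le\max(1,1/\tau)$. If
$Q_m=\Delta_m$, it is at most
$\sum_{N_{m-1}<j\le N_m}1/j\le\max(1,\log\lambda)$. Stein's interpolation
theorem gives both assertions.
\end{proof}

\subsection{Averages of shifts}
\begin{lemma}\label{lem:shift}
Let $2\le p<\infty$, $q=p'$, and let $B\in S^p$ be positive. For every
Hilbert space $\mathcal K$ and every finite sequence $(f_n)_{n\ge0}$ in
$H^{2q}(\mathcal K)$,
\[
\sum_n\frac1{n+1}\sum_{i=0}^n\langle B(z^if_n),z^if_n\rangle
\le16^{1/p}\|B\|_p\Big(\sum_n\|f_n\|_{2q}^{2q}\Big)^{1/q}.
\]
\end{lemma}
\begin{proof}
Let $k_n(z)=\frac1{n+1}\sum_{i=0}^nz^i$. We first check that for
$c_n\ge0$
\begin{equation}\label{eq:hardy}
\Big\|\sum_nc_n|k_n|\Big\|_{L^2(\T)}\le4\Big(\sum_nc_n^2\Big)^{1/2}.
\end{equation}
For $0<u\le1$ we have $|k_n(e^{\pm i\pi u})|\le\min(1,\frac1{(n+1)u})$. Put
$c(x)=c_n$ on $(n,n+1]$. Then
\[
\sum_nc_n|k_n(e^{\pm i\pi u})|
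\le\int_0^\infty\min\Big(1,\frac1{xu}\Big)c(x)\,dx
=\int_0^\infty\min\Big(1,\frac1t\Big)\frac{c(t/u)}u\,dt.
\]
The function $u\mapsto c(t/u)/u$ has norm $t^{-1/2}\|c\|_2$ in
$L^2(0,\infty)$, and $\int_0^\infty\min(1,1/t)t^{-1/2}dt=4$. So
\eqref{eq:hardy} follows from Minkowski's inequality.

Now let $f=(f_n)$ be a finite sequence in $L^2(\T;\mathcal K)$, not
necessarily analytic. Let $f_{n,l}$ be the coordinates of $f_n$ in a fixed
orthonormal basis of $\mathcal K$. Define an operator $U_f$ with values in
$L^2(\T)$, on a Hilbert space with orthonormal basis $(e_{n,i,l})$, by
\[
U_fe_{n,i,l}=(n+1)^{-1/2}z^if_{n,l}\qquad(0\le i\le n).
\]
It depends linearly on $f$, and $\|U_f\|_2^2=\sum\|f_n\|_2^2$. The integral
kernel of $U_fU_f^*$ is
$\sum_n\langle f_n(z),f_n(z')\rangle k_n(z\overline{z'})$. Its modulus is at
most
\[
\frac12\sum_n\|f_n(z)\|^2|k_n(z\overline{z'})|
+\frac12\sum_n\|f_n(z')\|^2|k_n(z\overline{z'})|.
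\]
Apply \eqref{eq:hardy} in the variable $z'$ to the first sum, and in the
variable $z$ to the second. This gives
\[
\|U_f\|_4^2=\|U_fU_f^*\|_2\le4\Big(\sum_n\|f_n\|_4^4\Big)^{1/2}.
\]
Thus $f\mapsto U_f$ maps $\ell^r(L^r(\T;\mathcal K))$ to $S^r$, with norm
$1$ for $r=2$ and at most $2$ for $r=4$. By complex interpolation with
parameter $2/p$, its norm for $r=2q$ is at most $2^{2/p}$.

If the $f_n$ are analytic, $U_f$ takes its values in $H^2=\ell^2$. The
left-hand side in the lemma then equals $\tr(U_f^*BU_f)$, which is at most
$\|B\|_p\|U_f\|_{2q}^2$.
\end{proof}

\section{Norms of operator space valued Hankel matrices}

We begin with the upper bounds. For $p\geq1$ those of \eqref{eq:nehari} and
\eqref{eq:besov} come from one lemma, with two choices of $\lambda$. We then
prove the lower bounds, give the examples, and deduce Theorem
\ref{thm:symbol}. The numbers $s$ and $\kappa$ are those of Theorem
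\ref{thm:besov}.

\subsection{Right-hand sides of \eqref{eq:nehari} and \eqref{eq:besov} for
$p\ge1$}

\begin{lemma}\label{lem:upper}
Let $1\le p\le\infty$, $\kappa>0$, and let $\lambda\geq2$ be an integer. For
$m\ge0$ let $\psi_m\in L^p(\T;B(H))$ satisfy
$\widehat\psi_m(k)=\widehat\varphi(k)$ for $N_{m-1}\le k\le2N_m-2$. Then
\[
\|\Gamma_\varphi^{\alpha,\beta}\|_{S^p[E]}
\le2\sqrt{K(2\kappa)K'}\;\big\|(N_m^s\|\psi_m\|_p)_m\big\|_p.
\]
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_\varphi^{\alpha,\beta}$. By lower semicontinuity it
suffices to estimate
\[
P_{N_n}\Gamma P_{N_n}=\sum_{m=0}^nP_{N_m}\Gamma\Delta_m
+\sum_{m=0}^n\Delta_m\Gamma P_{N_{m-1}}.
\]
The terms of index $m$ involve only entries with
$N_{m-1}\le j+k\le2N_m-2$. Hence, with $\xi'=\Delta_m\Lambda^\beta\xi$ and
$\eta'=P_{N_m}\Lambda^\alpha\eta$,
\[
\langle P_{N_m}\Gamma\Delta_m\xi,\eta\rangle
=\int_\T\langle\psi_m(z)\xi'(\bar z),\eta'(z)\rangle\,dz.
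\]
Put $v_m(z)=N_m^s\|\psi_m(z)\|$ and $\check v_m(z)=v_m(\bar z)$. Since
$2s=(2\alpha+1/p)+(2\beta+1/p)$, Cauchy--Schwarz shows that
$P_{N_m}\Gamma\Delta_m$ is dominated by
\[
A_m=N_m^{-2\alpha-1/p}\Lambda^\alpha P_{N_m}T_{v_m}P_{N_m}\Lambda^\alpha,
\qquad
B_m=N_m^{-2\beta-1/p}\Lambda^\beta\Delta_mT_{\check v_m}\Delta_m
\Lambda^\beta.
\]
So the first sum is dominated by $(\sum A_m,\sum B_m)$. By Lemma
\ref{lem:toeplitz} its norm is at most
$\sqrt{K(2\kappa)K'}\,\|(\|v_m\|_p)_m\|_p$. The second sum has the same
bound: use $\Delta_m$ in $A_m$ and $P_{N_{m-1}}$ in $B_m$.
\end{proof}

For \eqref{eq:besov}, take $\lambda=2$ and
$\psi_m=\varphi_{m-1}+\varphi_m+\varphi_{m+1}$. Then $K'=1$ and
$K(2\kappa)\le C_M/\kappa$, which gives the result.

For \eqref{eq:nehari}, take $\alpha=\beta=0$ and $\lambda=\lceil2^p\rceil$.
Now $2\kappa=s=1/p$, and
\[
K(1/p)\le2p^{1/p}\le3,\qquad K'\le(1+p)^{1/p}\le2.
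\]
The sequence $d_n=d_{p,n}(\varphi)$ is non-increasing, and
$N_{m+1}\le\frac{\lambda^2}{\lambda-1}(N_m-N_{m-1})$ for $m\ge0$. Moreover
$\frac{\lambda^2}{\lambda-1}\le\lambda+2\le5^p$. Therefore
\begin{equation}\label{eq:condense}
\sum_{m\ge0}N_md_{N_{m-1}}^p
\le d_0^p+5^p\sum_{m\ge0}\ \sum_{N_{m-1}<n\le N_m}d_n^p
\le5^p\cN_p(\varphi)^p.
\end{equation}
Choose $\psi_m$ almost attaining the infimum that defines $d_{N_{m-1}}$. The
lemma gives the right-hand side of \eqref{eq:nehari} with constant
$10\sqrt6<25$.

\subsection{Right-hand side of \eqref{eq:besov} for $p<1$}
We follow Peller's argument (see \cite[\S4]{PellerSurvey}), with an extra
splitting that yields the right dependence on $\kappa$. Fix $n$, put
$N=2^{n+1}$, and let $Q$ be the projection onto the coordinates with
$N/8<1+j\le N$. The non-zero entries of
$\Gamma_n=\Gamma_{\varphi_n}^{\alpha,\beta}$ satisfy $N/4<j+k+1<N$, so
\[
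\Gamma_n=P_N\Gamma_nQ+Q\Gamma_n(P_N-Q).
\]
For $j,k<N$ and any $z\in\T$,
\[
\widehat\varphi_n(j+k)=\frac1{2N}\sum_{\zeta^{2N}=1}
\varphi_n(z\zeta)\,(z\zeta)^{-j}(z\zeta)^{-k}.
\]
Hence
$\Gamma_n=\frac1{2N}\sum_\zeta(t_\zeta+t'_\zeta)\otimes\varphi_n(z\zeta)$,
where $t_\zeta$ and $t'_\zeta$ have rank at most one and
\[
\|t_\zeta\|^2\le\tr(\Lambda^{2\alpha}P_N)\tr(\Lambda^{2\beta}Q),\qquad
\|t'_\zeta\|^2\le\tr(\Lambda^{2\alpha}Q)\tr(\Lambda^{2\beta}P_N).
\]
Both products are at most $C_M\kappa^{-1}N^{2(1+\alpha+\beta)}$. By averaging
we can choose $z$ with
$\sum_\zeta\|\varphi_n(z\zeta)\|^p\le2N\|\varphi_n\|_p^p$. Adding these
expansions over $n$, we obtain
\[
\nu_p(\Gamma_\varphi^{\alpha,\beta})\le
C_M\kappa^{-1/2}\|\varphi\|_{\Bes s},
\]
and \eqref{eq:sandwich} applies.

\subsection{Left-hand side of \eqref{eq:besov}}
Write $\Gamma=\Gamma_\varphi^{\alpha,\beta}$ and let $y$ be the matrix of
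Lemma \ref{lem:packets}.

Suppose first that $p\ge1$, and let $(A,B)$ dominate $\Gamma$. The sequence
$(\langle Bu_I^\beta,u_I^\beta\rangle)_I$ is the diagonal of
$U_\beta^*BU_\beta$, so its $\ell^p$ norm is at most $C_M\|B\|_p$. The same
holds for $A$ and the vectors $\overline{u_I^\alpha}$. By \eqref{eq:weakdom}
and Lemma \ref{lem:packets}(ii),
$\|\varphi\|_{\Bes s}\le C_M\|A\|_p^{1/2}\|B\|_p^{1/2}$, as required.

Now let $p<1$, and allow the constants to depend on $p,\alpha,\beta$. By
\eqref{eq:sandwich} it is enough to prove that
\begin{equation}\label{eq:sigma}
\|\varphi\|_{\Bes s}^p\le C\sum_n\sigma_n(\Gamma)^p.
\end{equation}
We have $\sigma_n(y)\le C\sigma_n(\Gamma)$ by \eqref{eq:ideal}. So Lemmas
\ref{lem:diag} and \ref{lem:packets} give
\[
\|\varphi\|_{\Bes s}^p\le C\sum_I\|y_{II}\|^p
\le C\delta^p\|\varphi\|_{\Bes s}^p
+C\delta^{-2-p}\sum_n\sigma_n(\Gamma)^p.
\]
If $\varphi\in\Bes s$, a small choice of $\delta$ proves \eqref{eq:sigma}.

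In general we may assume $\sigma_0(\Gamma)<\infty$. Then
$\|\widehat\varphi(k)\|$ grows at most polynomially, and
$\varphi(r\,\cdot)\in\Bes s$ for $0<r<1$. The matrix of this symbol is
$(r^j\Gamma_{jk}r^k)$, whose approximation numbers are at most those of
$\Gamma$. Apply \eqref{eq:sigma} to $\varphi(r\,\cdot)$, let $r\to1$ and use
Fatou's lemma. This completes the proof of Theorem \ref{thm:besov}(i).

\subsection{Left-hand side of \eqref{eq:nehari}}
We may assume that $\Gamma_\varphi\in S^p[E]$, so that
$\varphi\in\Bes{1/p}$. If $2^m\le n+1<2^{m+1}$, the function
$\sum_{l\ge m}\varphi_l$ is admissible in the definition of
$d_{p,n}(\varphi)$. By Minkowski's inequality,
\begin{equation}\label{eq:crude}
\cN_p(\varphi)\le
\Big(\sum_m2^m\Big(\sum_{l\ge m}\|\varphi_l\|_p\Big)^p\Big)^{1/p}
\le\frac{\|\varphi\|_{\Bes{1/p}}}{1-2^{-1/p}}.
\end{equation}
Together with \eqref{eq:besov}, this settles the case $1\le p\le2$.

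Let $2\le p<\infty$ and $q=p'$. By \eqref{eq:besov} and \eqref{eq:crude},
both norms in \eqref{eq:nehari} are continuous on $\Bes{1/p}$, where
polynomials are dense. So we may assume that $\varphi$ is a polynomial. For
an analytic polynomial $F$ with coefficients in the trace class $S^1(H)$, put
\[
\ell_n(F)=\sum_{k\ge0}\tr\big(\widehat\varphi(n+k)\widehat F(k)\big).
\]
We claim that
\begin{equation}\label{eq:dual}
d_{p,n}(\varphi)\le\rho_n:=
\sup\{|\ell_n(F)|:\|F\|_{L^q(\T;S^1(H))}\le1\}.
\end{equation}
By Hahn--Banach, extend $\ell_n$ to $L^q(\T;S^1(H))$ with norm $\rho_n$. For
$k\in\Z$ define $c_k\in B(H)$ by $\tr(c_kt)=\ell_n(z^kt)$, $t\in S^1(H)$.
Then $c_k=\widehat\varphi(n+k)$ for $k\ge0$. Let
$\psi_N=\sum_{|k|<N}(1-|k|/N)c_kz^k$. The functional
$F\mapsto\int\tr(\psi_N(\bar z)F(z))\,dz$ is $\ell_n$ composed with a Fej\'er
mean, so $\|\psi_N\|_p\le\rho_n$. For $N>\deg\varphi$ the function
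$z^n(\psi_N+N^{-1}\sum_{k\ge0}kc_kz^k)$ is admissible for
$d_{p,n}(\varphi)$. Letting $N\to\infty$ proves \eqref{eq:dual}.

Take a finite sequence $(F_n)$ of such polynomials. Sarason's factorization
theorem \cite[Theorem 4]{Sarason} says that each $F\in H^1(S^1(H))$ is a
product $fg$ of two functions in $H^2(S^2(H))$ with
\[
\|f(z)\|_2^2=\|g(z)\|_2^2=\|F(z)\|_1\quad\text{for almost every }z\in\T.
\]
(Separability of $H$ is not needed here, since the coefficients of $F_n$
live on a separable subspace.) Write $F_n=f_ng_n$ in this way and put
$\widetilde g_n(z)=g_n(\bar z)^*$, which is again analytic. Let $B(H)$ act on
$\mathcal K=S^2(H)=H\otimes\overline H$ by left multiplication. For
\emph{every} $0\le i\le n$,
\[
\ell_n(F_n)=\sum_{j,k}\tr\big(\widehat\varphi(n+j+k)\widehat f_n(k)
\widehat g_n(j)\big)
=\big\langle\Gamma_\varphi(z^if_n),z^{n-i}\widetilde g_n
\big\rangle_{\ell^2(\mathcal K)}.
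\]
Let $(A,B)$ dominate $\Gamma_\varphi$. Apply \eqref{eq:dom}, average over $i$
and sum over $n$. By Cauchy--Schwarz and Lemma \ref{lem:shift},
\begin{align*}
\sum_n|\ell_n(F_n)|
&\le\Big(\sum_{0\le i\le n}
\frac{\langle A(z^i\widetilde g_n),z^i\widetilde g_n\rangle}{n+1}\Big)^{1/2}
\Big(\sum_{0\le i\le n}
\frac{\langle B(z^if_n),z^if_n\rangle}{n+1}\Big)^{1/2}\\
&\le16^{1/p}\|A\|_p^{1/2}\|B\|_p^{1/2}
\Big(\sum_n\|F_n\|_q^q\Big)^{1/q}.
\end{align*}
Taking the supremum over $(F_n)$ and the infimum over $(A,B)$ gives
$\|(\rho_n)\|_p\le16^{1/p}\|\Gamma_\varphi\|_{S^p[E]}$. With
\eqref{eq:dual}, this proves Theorem \ref{thm:nehari}.

\subsection{Optimality of the constants and of the range}\label{part:opt}
We prove Theorem \ref{thm:besov}(ii) and (iii). Taking adjoints exchanges
$\alpha$ and $\beta$ and replaces $E$ by $\{a^*:a\in E\}$, without changing
either norm. So we assume $\alpha\le\beta$. Let $R\subset B(\ell^2)$ be the
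row Hilbert space, the closed span of the matrix units $e_{0k}$.

\begin{lemma}\label{lem:example}
Let $E=R$, and let $L\ge1$ be an integer with $\kappa L\le M+1$. There is a
polynomial $\varphi\ne0$ with
$\|\Gamma_\varphi^{\alpha,\beta}\|_{S^p[E]}\ge
c_M\sqrt L\,\|\varphi\|_{\Bes s}$.
\end{lemma}
\begin{proof}
All constants depend only on $M$. Suppose first that $p\ge1$, and take
\[
\varphi=\sum_{0\le k<4^{L+1}}(1+k)^{-s-1/2}e_{0k}z^k.
\]
Then $\|\varphi_n(z)\|\le C2^{-ns}$, so $\|\varphi\|_{\Bes s}\le CL^{1/p}$.
For $j<2^L\le k<4^L$, the entry $(j,k)$ of $\Gamma_\varphi^{\alpha,\beta}$ is
$\gamma_{jk}e_{0,j+k}$, where
\begin{align*}
\gamma_{jk}&\ge c\Big(\frac{1+j}{1+k}\Big)^\kappa
(1+j)^{-\frac1{2p}}(1+k)^{-\frac12-\frac1{2p}}\\
&\ge c\,4^{-M-1}(1+j)^{-\frac1{2p}}(1+k)^{-\frac12-\frac1{2p}}.
\end{align*}
Let $(A,B)$ dominate this matrix, and fix $j<2^L$. In \eqref{eq:dom} take
$\eta_j=e_0$ and $\xi_k=(1+k)^{-\frac1{2p'}}e_{j+k}$ for $2^L\le k<4^L$, all
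other coordinates being zero. Put
$\Sigma=\sum_{2^L\le k<4^L}(1+k)^{-1}\approx L$. The $\xi_k$ are pairwise
orthogonal, so we get
\[
c\,(1+j)^{-1/p}\,\Sigma^2
\le A_{jj}\sum_{2^L\le k<4^L}B_{kk}(1+k)^{-1/p'}
\le A_{jj}\|B\|_p\Sigma^{1/p'}.
\]
Taking the $\ell^p$ norm over $j<2^L$ gives
$\|A\|_p\|B\|_p\ge cL^{1+2/p}$, as required.

For $p<1$ a scalar symbol suffices. Put $n=L+2$ and
$\varphi=\sum_kw((k+1)/2^n)z^k$, with $\C$ identified with $\C e_{00}$. By
\eqref{eq:kernel}, $\|\varphi\|_{\Bes s}\le C2^{n(1+\alpha+\beta)}$. The
$S^p[E]$ quasi-norm of a scalar matrix is at least its Hilbert--Schmidt norm.
Keeping only the rows $j<2^L$, and using $2\alpha=2\kappa-1$, we get
\[
\frac{\|\Gamma_\varphi^{\alpha,\beta}\|_{S^p[E]}^2}{\|\varphi\|_{\Bes s}^2}
\ge c\,\frac{2^{n(2\beta+1)}}{2^{2n(1+\alpha+\beta)}}
\sum_{j<2^L}(1+j)^{2\alpha}
=c\sum_{j<2^L}\Big(\frac{1+j}{2^n}\Big)^{2\kappa}\frac1{1+j}\ge cL.
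\qedhere
\]
\end{proof}

If $\kappa>0$, the choice $L=\lfloor(M+1)/\kappa\rfloor\ge1$ proves (ii). If
$\kappa\le0$, every $L$ is allowed, so
$\varphi\mapsto\Gamma_\varphi^{\alpha,\beta}$ is unbounded. Both spaces are
complete and have continuous coefficient maps, so (iii) follows from the
closed graph theorem.

\begin{rem}[Dependence on the operator space structure]
Let $1\le p<\infty$, $n=\lfloor p\rfloor$ and
$\varphi=\sum_{l=0}^ne_lz^{2^l-1}$, with values in $\ell^2$. (Lacunary
symbols also appear in Ricard's example in \cite{dlS}.) For the row structure
on $\ell^2$, the first row of $\Gamma_\varphi$ shows that
$\|\Gamma_\varphi\|_{S^p[R]}\ge\sqrt{n+1}\ge\sqrt p$.

For the minimal structure, the operator norm of $\Gamma_\varphi$ is the
supremum of the norms of the scalar Hankel matrices with symbols
$\sum c_lz^{2^l-1}$, $\|c\|_2\le1$. The lower triangular part of such a
matrix has at most one non-zero entry in each row. Its columns are therefore
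orthogonal, and it is a contraction. By symmetry the strictly upper
triangular part is a contraction too. Hence $(2P_{2^n},2P_{2^n})$ dominates
$\Gamma_\varphi$, and $\|\Gamma_\varphi\|_{S^p[\min(\ell^2)]}\le4$. Thus no
quantity that depends only on the Banach space $E$ can replace $\cN_p$ in
\eqref{eq:nehari}.
\end{rem}

\subsection{A single symbol}
\begin{proof}[Proof of Theorem \ref{thm:symbol}]
All constants here are universal. Put
$\omega(\zeta)=\|\psi(\zeta\,\cdot)-\psi\|_p$. The double integral in the
statement is
\[
[\psi]^p:=\int_\T\omega(\zeta)^p|1-\zeta|^{-2}d\zeta.
\]
By Theorem \ref{thm:nehari} we have to compare the infimum of
$\|\psi\|_p+[\psi]$ with $\cN_p(\varphi)$.

For $n\ge1$ let $J_n$ be a Jackson kernel: a non-negative trigonometric
polynomial of degree less than $n$ and integral $1$, with
$J_n(\zeta)\le Cn(1+n|1-\zeta|)^{-4}$. If $\psi$ is as in the statement, then
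$d_{p,0}(\varphi)\le\|\psi\|_p$, and by Jensen's inequality
\[
d_{p,n}(\varphi)^p\le\|\psi-J_n*\psi\|_p^p
\le\int_\T J_n(\zeta)\omega(\zeta)^pd\zeta.
\]
Since $\sum_nJ_n(\zeta)\le C|1-\zeta|^{-2}$, we obtain
$\cN_p(\varphi)\le\|\psi\|_p+C[\psi]$.

Conversely, assume $\varphi\neq0$ and $\cN_p(\varphi)<\infty$, and let
$\lambda=\lceil2^p\rceil$. By \eqref{eq:condense} there are $\psi_m$ with
$\widehat\psi_m(k)=\widehat\varphi(k)$ for $k\ge N_{m-1}$ and
$\|(N_m^{1/p}\|\psi_m\|_p)_m\|_p\le6\,\cN_p(\varphi)$. Let $V_m$ be a de la
Vall\'ee Poussin kernel of degree at most $2N_m$, with $\widehat V_m=1$ on
$[-N_m,N_m]$ and $\|V_m\|_1\le3$. Let $V_{-1}=0$, and put
\[
g_m=(V_m-V_{m-1})*\psi_m,\qquad a_m=N_m^{1/p}\|g_m\|_p,\qquad
\psi=\sum_{m\ge0}g_m.
\]
Then $\|a\|_p\le36\,\cN_p(\varphi)$ and
$\|\psi\|_p\le\sum2^{-m}a_m\le2\|a\|_p$. For $k\ge0$ we have
$\widehat g_m(k)=(\widehat V_m(k)-\widehat V_{m-1}(k))\widehat\varphi(k)$,
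so $\widehat\psi(k)=\widehat\varphi(k)$.

For $l\geq0$ let $Z_l=\{\zeta\in\T:2/N_{l+1}<|1-\zeta|\le2/N_l\}$. Then
$\int_{Z_l}|1-\zeta|^{-2}d\zeta\le CN_{l+1}$. For $\zeta\in Z_l$,
Bernstein's inequality gives
\[
N_{l+1}^{1/p}\,\omega(\zeta)
\le C\sum_m\lambda^{(l+1-m)/p}\min(1,\lambda^{m-l})\,a_m
\le C\sum_m2^{-|l-m|}a_m,
\]
because $2\le\lambda^{1/p}\le3$ and $1-1/p\ge1/p$. Young's inequality now
yields $[\psi]\le C\|a\|_p\le C\,\cN_p(\varphi)$.
\end{proof}

\end{document}
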